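\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.25cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}
\def\R{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\p{\varphi}
\def\i{\mathrm{i}}
\def\ev{\mathrm{e}}
\def\od{\mathrm{o}}
\def\per{\mathrm{per}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand\dif{\mathop{}\!\mathrm{d}}

\begin{document}

\title{A direct construction of solitary waves in the\\ Whitham equation with weak surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using the contraction principle in a weighted Wiener algebra, we give short proofs of the two theorems of Johnson, Truong and Wheeler on generalized and modulated solitary waves for the gravity-capillary Whitham equation. No center manifold, normal form theorem, index theorem or persistence result is needed. We cover the whole parameter range of both theorems and obtain the asymptotic phase shifts. Two error terms in the original statements cannot hold as printed, and we replace them by optimal ones. General phases of the ripple are obtained by translating even waves.
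\end{abstract}

\section{Introduction}

This paper concerns small traveling waves of the gravity-capillary Whitham equation, which in nondimensional form reads
\begin{equation}\label{whitham}
u_t+(m(D)u+u^2)_x=0,\qquad m(\xi)=\left((1+\tau\xi^2)\frac{\tanh\xi}{\xi}\right)^{1/2}.
\end{equation}
The surface tension is assumed to be weak, meaning that the Bond number $\tau$ lies in $(0,1/3)$. A wave $u=\p(x-ct)$ solves \eqref{whitham} exactly when
\begin{equation}\label{profile}
m(D)\p-c\p+\p^2=b
\end{equation}
for some constant $b$. A \emph{generalized solitary wave} is a pulse that converges to a periodic wave, the ripple, as $x\to\pm\infty$, possibly with different phases at the two ends. A \emph{modulated solitary wave} is an oscillation under a slowly varying envelope that decays to zero.

Both types are classical for the water wave problem; see Beale \cite{Beale}, Sun \cite{Sun}, Iooss \& Kirchg\"assner \cite{IK} and Iooss \& P\'erou\`eme \cite{IP}. For \eqref{whitham}, Arnesen \cite{Arnesen} found decaying waves variationally, and Johnson \& Wright \cite{JW} used Beale's method to find a generalized solitary wave whose ripple is small beyond all algebraic orders. Johnson, Truong \& Wheeler \cite{JTW} then obtained waves whose ripple is comparable to the pulse, as well as a pair of modulated solitary waves. They compute a Fredholm index by pseudodifferential methods, apply the nonlocal center manifold theorem of \cite{FS,TWW}, calculate the center manifold and normal form coefficients, and finish with the persistence theory of \cite{IK,IP,HI}.

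Our purpose is to prove these two results using the contraction principle, the Fredholm alternative and elementary Fourier and complex analysis. Sections \ref{sec-op} and \ref{sec-lin} collect the required facts about $m$ and $(1-\partial^2)^{-1}$. Section \ref{sec-gsw} proves the counterpart of \cite[Theorem 1.1]{JTW}.

\begin{thm}[Existence of Generalized Solitary Waves]\label{thm-gsw}
Let $\tau\in(0,1/3)$ and $\sigma=(1/3-\tau)^{-1}$, and let $k_0>0$ solve $m(k_0)=1$. Suppose that $\mu\ne0$ and $k\ge0$ are such that
\[
\eps:=|\mu|^{1/2}\rho^{1/4},\qquad \rho:=1+24k,
\]
is sufficiently small; for small $\mu$ this includes $k=\O(|\mu|^{-1-2\kappa})$ with any $\kappa\in[0,1/2)$. Then for every $\Theta_*\in\R/2\pi\ZZ$, equation \eqref{whitham} has a smooth generalized solitary wave with speed $c=1+\mu$ and profile
\begin{equation}\label{gsw}
\begin{split}
\p(x)&=\frac32|\mu|\rho^{1/2}\sech^2z+\frac\mu2\big(1-\sgn(\mu)\rho^{1/2}\big)\\
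&\quad+|\mu|k^{1/2}\cos\big(\omega x+\Theta_*-\delta\tanh z\big)+\O(\mu^2\rho),
\qquad z=\frac{\eps\sigma^{1/2}(x-x_*)}{\sqrt2}.
\end{split}
\end{equation}
Here $\omega=k_0+\O(\eps^2)$, $\delta=3\sqrt2\,\eps/(\sigma^{1/2}m'(\omega))$, and $x_*$ is a point nearest to $0$ with $\omega x_*+\Theta_*\in\pi\ZZ$. The implied constants depend only on $\tau$. The profile is even about $x_*$ and converges exponentially to its ripple, which is nonconstant when $k>0$.
\end{thm}

For $k$ bounded away from zero, the phase shift between $x=-\infty$ and $x=\infty$ has size $2\delta+\O(\eps^2)$. Section \ref{sec-msw} proves the counterpart of \cite[Theorem 1.2]{JTW}.

\begin{thm}[Existence of Modulated Solitary Waves]\label{thm-msw}
Given $s>0$, define $c_0>0$ and $\tau=\tau_0$ by
\begin{equation}\label{param}
\frac1{c_0^2}=\frac{s^2}{2\sinh^2s}+\frac{s}{2\tanh s},\qquad
\frac{\tau_0}{c_0^2}=-\frac1{2\sinh^2s}+\frac1{2s\tanh s}.
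\end{equation}
Then $c_0<1$, $\tau_0\in(0,1/3)$, and the numbers
\[
q_0=-\frac2{m''(s)},\qquad q_1=-\frac{4(m(2s)-c_0)^{-1}+8(1-c_0)^{-1}}{m''(s)}
\]
are negative. For all sufficiently small $\mu<0$, equation \eqref{profile} with $c=c_0+\mu$ and $b=0$ has two distinct smooth even solutions
\begin{equation}\label{msw}
\p(x)=\sqrt{\frac{-8q_0\mu}{q_1}}\,\sech(\lambda x)\cos(sx+\Theta_*)+\O\big(|\mu|e^{-3\lambda|x|/4}\big),\qquad \Theta_*\in\{0,\pi\},
\end{equation}
where $\lambda=\sqrt{q_0\mu}$. Their asymptotic phase shift is $\O(|\mu|^{1/2})$, in the sense that
\begin{equation}\label{tail}
\p(x)=Ce^{-\lambda'|x|}\big(\cos(s'|x|+\Theta_*+\vartheta)+o(1)\big)\qquad\text{as }|x|\to\infty,
\end{equation}
with $C>0$, $s'+\i\lambda'=s+\i\lambda+\O(\mu)$ and $\vartheta=\O(|\mu|^{1/2})$.
\end{thm}

\begin{rem}\label{rem-compare}
These statements differ from those in the arXiv version of \cite{JTW} as follows.
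\begin{enumerate}[(i)]
\item In place of \eqref{gsw}, that paper has the phase $(k_0+\O(\mu))x+\Theta_*+\O(\mu)$ and the remainder $\O(\mu^2\rho^{1/2})$. Our phase and remainder have this form when $k$ is bounded, since $\delta\tanh z=\O(\eps^2|x-x_*|)$. When $k\to\infty$, no solution satisfies the printed estimate; see Appendix \ref{app}.
\item In place of \eqref{msw}, it has an extra phase $\O(|\mu|^{1/2})$ and the remainder $\O(\mu^2)$. Appendix \ref{app} shows that, even with such a phase, the remainder cannot be $o(\mu)$.
\item It has $x_*=0$ for every $\Theta_*$. We have $x_*=0$ for $\Theta_*\in\{0,\pi\}$. For other $\Theta_*$, one may replace $x_*$ by $0$ in \eqref{gsw} if the remainder $\O(\eps^4)$ is enlarged to $\O(\eps^3)$, the size of the contribution of the phase shift. We do not prove that $\Theta_*\notin\{0,\pi\}$, $x_*=0$ and the remainder $\O(\eps^4)$ can hold together. Nor does the argument of \cite{JTW}, since persistence by reversibility yields only translates of even waves.
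\item With $\rho=1+24k$, the waves \eqref{gsw} solve \eqref{profile} with a constant $b$ that is in general nonzero. The normalization $b=0$ goes with $\rho=1-2k$, and we prove that version in Remark \ref{rem-b}.
\end{enumerate}
\end{rem}

Much of the method has precedents. Adding an exact periodic wave in order to meet a solvability condition is Beale's idea \cite{Beale}, adapted to \eqref{whitham} in \cite{JW}. Phase shifts are treated in \cite{Sun,AT}. The use of $\tanh$ to switch phases appears in Sun \& Shen \cite{SS} and in Faver's recent study \cite{Faver} of exponentially small ripples for the fifth-order KdV equation, which also exploits that $\tanh'$ is proportional to the KdV pulse. Far fields $\alpha\cos\omega x+\beta\sin\omega|x|$ are familiar from formal asymptotics \cite{Boyd}. Comparing an inverse symbol with its long-wave limit follows \cite{FP,SW}. The closest model for Section \ref{sec-msw} is the fixed-point reduction of the water wave problem to a nonlinear Schr\"odinger equation by Groves \cite{Groves}; see also \cite{BGW}. Wiener algebras are a standard tool in modulation theory \cite{CL}.

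Three choices keep the proofs short. First, we fix the wave number of the ripple at its linear value and adjust the mean instead, so that no secular terms enter the Lipschitz estimates. Second, we insert the phase shift by multiplying the odd part of the ripple by $\tanh$. The unknown then enters linearly to leading order, and one argument covers all ripple sizes up to that of the pulse. Third, for modulated waves we split the inverse symbol analytically. This gives a polynomial system with an $\O(|\mu|^{1/2})$ perturbation and retains exponential decay.

\subsubsection*{Notation}
\begin{itemize}
\item[--] We write $D=-\i\partial$, $\F f(K)=\hat f(K)=\int_\R f(X)e^{-\i KX}\dif X$ and $\br K=1+|K|$. Fourier multipliers act on tempered distributions.
\item[--] We fix $\eta=3/4$ and the strip $\Sigma=\{K\in\mathbb C:|\IIm K|\le\eta\}$. For integers $j\ge0$, the weighted Wiener space $W^j$ is the Banach space of functions with finite norm
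\[
\|f\|_j=\sum_\pm\int_\R\br K^j\,\big|\F(e^{\pm\eta X}f)(K)\big|\dif K .
\]
\item[--] A $2\pi$-periodic function $P$ has Fourier coefficients $[P]_n$ and norm $\|P\|_\per=\sum_n|[P]_n|$.
\item[--] We put $S(X)=\frac32\sech^2(X/2)$ and $T(X)=\tanh(X/2)$, so that $S-S''=S^2$ and $S=3T'$.
\item[--] The parameter $\eps>0$ is always sufficiently small. Constants in $\O$ and $\lesssim$ do not depend on it.
\end{itemize}

\section{The operator equation}\label{sec-op}

The next lemma contains all that we use about the symbol in \eqref{profile}.

\begin{lem}\label{lem-m}
Let $\tau\in(0,1/3)$.
\begin{enumerate}[(i)]
\item The symbol $m$ is even and analytic in a strip around $\R$, in which $|m|\gtrsim\br\xi^{1/2}$, $|m^{(j)}|\lesssim\br\xi^{1/2-j}$ and $m(\xi)=1-\xi^2/(2\sigma)+\O(|\xi|^4)$.
\item It has exactly one positive critical point, a nondegenerate global minimum. Consequently $m=1$ has exactly one positive root $k_0$, and $m'(k_0)>0$.
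\end{enumerate}
Moreover, for each $s>0$ the parameters \eqref{param} satisfy $c_0<1$ and $\tau_0\in(0,1/3)$, and for $\tau=\tau_0$ the minimum in (ii) is $m(s)=c_0$.
\end{lem}

\begin{proof}
The function $m^2$ is positive on $\R$, and $m^2\sim\tau\xi$ as $\xi\to\infty$ in the sector $|\arg\xi|\le\pi/4$. Cauchy's estimates and Taylor's theorem give (i). Next, with $t=\xi^2$,
\[
m^2=\frac{1+\tau t}{\Phi(t)},\qquad \Phi(t)=\sqrt t\coth\sqrt t=1+\sum_{n\ge1}\frac{2t}{t+n^2\pi^2}.
\]
Here $\Phi'>0$, $\Phi''<0$ and $\Phi'(0)=1/3$. The numerator $\tau\Phi-(1+\tau t)\Phi'$ of $\dif m^2/\dif t$ equals $\tau-1/3<0$ at $t=0$, and its derivative $-(1+\tau t)\Phi''$ is positive. Since $m\to\infty$, this proves (ii).

Finally, \eqref{param} says that $c_0^{-2}(1+\tau_0t)$ is the tangent line to $\Phi$ at $t=s^2$. By strict concavity its intercept exceeds $1$, its slope lies in $(0,1/3)$, and $m\ge c_0$ with equality at $s$.
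\end{proof}

By (i), $m(D)^{-1}$ has order $-1/2$ and so gains half a derivative in the H\"older--Zygmund scale. Iterating $\p=m(D)^{-1}(c\p-\p^2+b)$ shows that bounded solutions of \eqref{profile} are smooth. It therefore suffices to construct bounded solutions.

\section{The linear operator $G$}\label{sec-lin}

In both problems the limiting linear operator is $G=(1-\partial_X^2)^{-1}$, with symbol $g(K)=(1+K^2)^{-1}$ and kernel $\frac12e^{-|X|}$. We first record the rules for calculating in $W^j$.

\begin{lem}\label{lem-W}
\begin{enumerate}[(i)]
\item We have $\|f_1f_2\|_j\lesssim\|f_1\|_j\|f_2\|_j$, and $|f^{(l)}(X)|\lesssim\|f\|_je^{-\eta|X|}$ for $l\le j$. On $W^0$, multiplication by $e^{\i\nu X}$ with $\nu\in\R$ is an isometry, and multiplication by $T$ is bounded.
\item If $p$ is analytic and $\br K^l|p(K)|\le C\br{K-\nu}^j$ on $\Sigma$, then $\|p(D)(e^{\i\nu X}f)\|_l\lesssim C\|f\|_j$, uniformly in $\nu\in\R$.
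\end{enumerate}
\end{lem}

\begin{proof}
Writing $f=\sech(\eta X)\cdot\cosh(\eta X)f$ and using Young's inequality gives $\int\br K^j|\hat f|\lesssim\|f\|_j$. The product estimate then follows from $e^{\pm\eta X}f_1f_2=(e^{\pm\eta X}f_1)f_2$. The pointwise bound is Fourier inversion, and $e^{\i\nu X}$ merely translates Fourier transforms. For $T$, note that $e^{\pm\eta X}(T\mp1)$ are Schwartz functions. Part (ii) follows from the identity
\begin{equation}\label{shift}
\F\big(e^{\pm\eta X}p(D)f\big)(K)=p(K\pm\i\eta)\,\F(e^{\pm\eta X}f)(K),
\end{equation}
obtained by shifting the contour in the inversion formula.
\end{proof}

The same contour shift proves \eqref{shift} when $p$ has finitely many real poles, provided they are cancelled by zeros of $\hat f$. Since $|1+K^2|\gtrsim\br K^2$ on $\Sigma$ and $\br\nu\le\br K\br{K-\nu}$, part (ii) gives
\begin{equation}\label{G}
\|Gf\|_2\lesssim\|f\|_0,\qquad \|G(e^{\i\nu X}f)\|_0\lesssim\br\nu^{-2}\|f\|_2 .
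\end{equation}

\begin{lem}\label{lem-nondeg}
The operator $f\mapsto f-G(Qf)$ is invertible on the even functions in $W^0$ or $W^2$ if $Q=2S$ or $Q=6\sech^2X$, and on the odd functions if $Q=2\sech^2X$.
\end{lem}

\begin{proof}
If $\|f\|_0\le1$, then $Qf=\O(e^{-(1+\eta)|X|})$, so $G(Qf)$ and its first two derivatives are $\O(e^{-|X|})$. The functions $e^{\pm\eta X}G(Qf)$ thus form a precompact subset of $H^1\subset\F^{-1}L^1$, and $f\mapsto G(Qf)$ is compact on $W^0$. An element of the kernel is a decaying solution of $f-f''=Qf$. By constancy of the Wronskian it is a multiple of $S'$, $(\sech X)'$ or $\sech X$, respectively, and these have the wrong parity. The Fredholm alternative gives the claim in $W^0$, and \eqref{G} transfers it to $W^2$.
\end{proof}

We use the contraction principle in the following form.

\begin{lem}\label{lem-fix}
Let $\Lambda$ be an isomorphism of a Banach space with $\|\Lambda^{-1}\|\le C$. Suppose that $H$ has Lipschitz constant at most $1/(2C)$ on the ball $\|Z\|\le R$, and that $\|H(0)\|\le R/(2C)$. Then $\Lambda Z=H(Z)$ has a unique solution in this ball, and $\|Z\|\le2C\|H(0)\|$.
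\end{lem}

\section{Existence of generalized solitary waves}\label{sec-gsw}

In this section $\lambda=\eps\sqrt{2\sigma}$ and $c=1+\mu$. The substitution
\begin{equation}\label{scale1}
\p(x)=\tfrac12(\mu-\eps^2)+\eps^2U(X),\qquad X=\lambda(x-x_*),
\end{equation}
turns \eqref{profile} into
\begin{equation}\label{eq1}
LU=U^2+B,\qquad L=\ell(D),\qquad \ell(K)=1+\frac{1-m(\lambda K)}{\eps^2},
\end{equation}
where $b=\frac14(\eps^4-\mu^2)-\eps^4B$. The constant $B$ is at our disposal. Let $\omega=k_0+\O(\eps^2)$ be the positive root of $m=1+\eps^2$ and put $\Omega=\omega/\lambda$. Then $\ell(\pm\Omega)=0$, and the number $\delta$ in Theorem \ref{thm-gsw} equals $-6/\ell'(\Omega)$. By Lemma \ref{lem-m},
\begin{equation}\label{ell1}
\ell(K)=1+K^2+\O(\eps^2|K|^4),\qquad |\ell'|\lesssim\eps^{-1},\qquad|\ell''|\lesssim1\qquad\text{on }\Sigma.
\end{equation}
The real parameters $\alpha$ and $\beta$ below range over a fixed bounded set.

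\subsection{The periodic waves}

\begin{lem}\label{lem-per}
There are real $2\pi$-periodic functions $P(\theta)=\alpha\cos\theta+\beta\sin\theta+\tilde P(\theta)$ such that $P(\Omega X)$ solves \eqref{eq1} with $B=-\frac12(\alpha^2+\beta^2)+\O(\eps^2)$. In the norm $\|\cdot\|_\per$, both $\tilde P$ and its Lipschitz constant with respect to $(\alpha,\beta)$ are $\O(\eps^2)$. If $\beta=0$, then $P$ is even.
\end{lem}

\begin{proof}
For $a\ge0$ we seek $P^a=p+a(\cos\theta+Q)$, with $p\in\R$ and with $Q$ real, even and free of the modes $0,\pm1$. The zero mode of \eqref{eq1} defines $B$. The other modes are satisfied if
\[
p=-a\big[(\cos\theta+Q)^2\big]_1,\qquad
[Q]_n=\frac{2p[Q]_n+a\big[(\cos\theta+Q)^2\big]_n}{\ell(n\Omega)}\quad(|n|\ge2).
\]
Lemma \ref{lem-m} gives $|\ell(n\Omega)|\gtrsim\eps^{-2}$ for $|n|\ge2$. After substituting for $p$, the second equation is therefore a contraction on the unit ball for the algebra norm $\sum\br n|[Q]_n|$. Both $Q$ and its Lipschitz constant in $a$ are $\O(\eps^2)$ in this norm. The same holds for $p$, because $[\cos^2\theta]_1=0$.

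For $\alpha+\i\beta=ae^{\i\vartheta}$ set $P(\theta)=P^a(\theta-\vartheta)$. Then $\tilde P=p+aQ(\cdot-\vartheta)$ has Lipschitz constants $\O(\eps^2)$ in $a$ and $\O(a\eps^2)$ in $\vartheta$, and hence $\O(\eps^2)$ in $(\alpha,\beta)$.
\end{proof}

\subsection{The reduced system}

From now on periodic functions are evaluated at $\theta=\Omega X$. For $\nu\in\R$, the commutator of $L$ with multiplication by $T$ satisfies
\[
[L,T]e^{\i\nu X}=e^{\i\nu X}p_\nu(D)T',\qquad p_\nu(K)=\frac{\ell(\nu+K)-\ell(\nu)}{\i K}.
\]
By \eqref{ell1} we have $|p_\nu|\lesssim\eps^{-1}$ and $p_\Omega=-\i\ell'(\Omega)+\O(|K|)$ on $\Sigma$. Summing a Fourier series, the first bound gives
\begin{equation}\label{comm}
\|[L,T]f\|_0\lesssim\eps^{-1}\|f\|_\per
\end{equation}
for periodic $f$. Since $T'=S/3$, the second shows that $h:=L(T\sin\Omega X)=[L,T]\sin\Omega X$ satisfies
\begin{equation}\label{h}
\delta h=2S\cos\Omega X+\delta\IIm(e^{\i\Omega X}h_1),\qquad\|h_1\|_2\lesssim1 .
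\end{equation}
The function $h$ supplies the direction missing from the range of $L$. Let $W^0_\ev$ denote the real even functions in $W^0$.

\begin{lem}\label{lem-R}
There is a linear map $\mathcal R\colon W^0_\ev\to W^0_\ev\times\R$ such that $(V,\beta)=\mathcal Rf$ satisfies
\[
LV+\beta h=f,\qquad \|V-Gf\|_0+|\beta|\lesssim\eps\|f\|_0 .
\]
\end{lem}

\begin{proof}
Fix a small $d>0$, and let $K\in\Sigma$ and $\xi=\lambda K$. If $|\xi|\le d$, then \eqref{ell1} gives $|\ell|\gtrsim\br K^2$ and $|1/\ell-g|\lesssim\eps^2$. If $|\xi|\ge d$, then $|g|\lesssim\eps^2$, and Lemma \ref{lem-m} gives $\eps^2|\ell|\gtrsim\min\{1,|\xi-\omega|,|\xi+\omega|\}$. Hence the only zeros of $\ell$ in $\Sigma$ are the simple zeros $\pm\Omega$, and
\begin{equation}\label{res}
|1/\ell-g|\lesssim\eps\qquad\text{on the lines }\IIm K=\pm\eta.
\end{equation}
By \eqref{h} and \eqref{G}, we have $\|\delta h\|_0\lesssim1$, $\|G(\delta h)\|_0\lesssim\eps^2$ and $\delta\hat h(\Omega)=\int S+\O(\eps)=6+\O(\eps)$. Put $\beta=\hat f(\Omega)/\hat h(\Omega)$, so that $|\beta|\lesssim\delta\|f\|_0$. The even function $\hat f-\beta\hat h$ vanishes at $\pm\Omega$, and we define $\hat V=(\hat f-\beta\hat h)/\ell$. Now \eqref{shift} and \eqref{res} give $\|V-G(f-\beta h)\|_0\lesssim\eps\|f\|_0$, while $\|G(\beta h)\|_0\lesssim\eps^2\|f\|_0$.
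\end{proof}

Fix $\alpha$. With $P$ and $B$ as in Lemma \ref{lem-per}, and with superscripts denoting even and odd parts, we seek
\begin{equation}\label{ansatz1}
U=S+V+P^\ev+TP^\od,\qquad\beta=\alpha\delta+\beta_1,
\end{equation}
with unknowns $(V,\beta_1)\in W^0_\ev\times\R$. The even and odd parts of the equation for $P$ are $LP^\ev=(P^\ev)^2+(P^\od)^2+B$ and $LP^\od=2P^\ev P^\od$. Consequently
\[
L(P^\ev+TP^\od)-(P^\ev+TP^\od)^2-B=\beta h+[L,T]\tilde P^\od+(1-T^2)(P^\od)^2,
\]
and \eqref{eq1} becomes
\begin{equation}\label{red1}
LV+\beta_1h=2(S+\alpha\cos\Omega X)V+J+N,
\end{equation}
where
\begin{align*}
J&=2\alpha S\cos\Omega X-\alpha\delta h+2\beta TS\sin\Omega X=\IIm\big(e^{\i\Omega X}(2\beta TS-\alpha\delta h_1)\big),\\
N&=(S^2-LS)+V^2+2\beta TV\sin\Omega X+2(\tilde P^\ev+T\tilde P^\od)(S+V)-[L,T]\tilde P^\od-(1-T^2)(P^\od)^2 .
\end{align*}

\subsection{Generalized solitary waves}

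\begin{proof}[Proof of Theorem \ref{thm-gsw}]
Consider the ball $\|V\|_0+|\beta_1|\le\eps$. Call a map on this ball \emph{small} if it is $\O(\eps^2)$ and has Lipschitz constant $\O(\eps)$.

On the ball, $|\beta|\lesssim\eps$. Since $\tilde P^\od$ vanishes for $\beta=0$, Lemma \ref{lem-per} gives $\|\tilde P^\od\|_\per\lesssim\eps^3$ and $\|P^\od\|_\per\lesssim\eps$. Also $\|S^2-LS\|_0\lesssim\eps^2\|S\|_4$ by \eqref{ell1}. By Lemma \ref{lem-W}(i), Lemma \ref{lem-per} and \eqref{comm}, each term of $N$ is therefore small in $W^0$, and so $\mathcal RN$ is small. Next, Lemma \ref{lem-R} and \eqref{G} show that $\mathcal R$ maps $TS\sin\Omega X$ and $\IIm(e^{\i\Omega X}h_1)$ to vectors of size $\O(\eps)$. Thus $\mathcal RJ$ is small as well.

To solve \eqref{red1}, it suffices that $(V,\beta_1)$ be the image of its right-hand side under $\mathcal R$. By Lemma \ref{lem-R}, this condition has the form
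\[
\big((I-\Gamma_1-\Gamma_2)V,\ \beta_1\big)=H(V,\beta_1),\qquad \Gamma_1V=2G(SV),\quad\Gamma_2V=2\alpha G(V\cos\Omega X),
\]
with $H$ small. The norm of $\Gamma_2$ on $W^0$ is only $\O(1)$, but \eqref{G} shows that $\Gamma_2G=\O(\eps^2)$. Hence $\Gamma_2\Gamma_1$ and $\Gamma_2^2$ are $\O(\eps^2)$. The identities
\[
I-\Gamma_1-\Gamma_2=(I-\Gamma_2)(I-\Gamma_1)-\Gamma_2\Gamma_1,\qquad (I-\Gamma_2)^{-1}=(I+\Gamma_2)(I-\Gamma_2^2)^{-1}
\]
and Lemma \ref{lem-nondeg} now give a uniformly bounded inverse of $I-\Gamma_1-\Gamma_2$ on $W^0_\ev$. Lemma \ref{lem-fix} provides a solution with $\|V\|_0+|\beta_1|\lesssim\eps^2$. By \eqref{ansatz1}, the function $U$ is even and
\[
U=S+\alpha\cos\Omega X+\alpha\delta T\sin\Omega X+\O(\eps^2)=S+\alpha\cos(\Omega X-\delta T)+\O(\eps^2)
\]
uniformly on $\R$. Write $\omega x_*+\Theta_*=n\pi$ and choose $\alpha=(-1)^n(k/\rho)^{1/2}$, so that $\alpha^2<1/24$. Then \eqref{scale1} is exactly \eqref{gsw}.

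Finally, \eqref{ansatz1} gives $U=P(\Omega|X|)+\O(e^{-\eta|X|})$. In the notation of the proof of Lemma \ref{lem-per}, the limits at $\pm\infty$ are the translates $P^a(\Omega X\mp\vartheta)$ of one periodic wave. This wave is nonconstant if $\alpha\ne0$, and then $\tan\vartheta=\beta/\alpha=\delta+\O(\eps^2/|\alpha|)$, which gives the stated phase shift.
\end{proof}

\begin{rem}[The normalization $b=0$]\label{rem-b}
The construction allows any bounded $\alpha$ and any relation $\eps^4=\mu^2\rho$, and it gives
\[
4b=\eps^4\big(1+2\alpha^2+\O(\eps^2)\big)-\mu^2 .
\]
For $\alpha^2=k/\rho$ this is $\mu^2(\rho+2k-1)+\O(\eps^6)$. Fix $k\in(0,1/2)$ and take $\rho=1-2k$. For fixed $\eps$ the contraction is Lipschitz in $\alpha$, so $b$ is continuous in $\alpha$. By the intermediate value theorem, $b=0$ at some $\alpha=\pm(k/\rho)^{1/2}+\O(\eps^2)$, for either sign. Thus \eqref{gsw} also holds with $\rho=1-2k$ and $b=0$, for every sufficiently small $\mu\neq0$.

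Ripples much larger than $|\mu|$ are impossible when $b=0$. Indeed, averaging \eqref{profile} shows that $(\p-\mu/2)^2$ then has mean $\mu^2/4$ for every periodic solution $\p$.
\end{rem}

\section{Existence of modulated solitary waves}\label{sec-msw}

Now let $\tau=\tau_0$ and $c_0$ be given by \eqref{param}, and let $\mu=-\eps^2$. By Lemma \ref{lem-m}, the numbers
\[
m''(s),\qquad n_0=1-c_0,\qquad n_{\pm2}=m(2s)-c_0,\qquad\gamma=\frac4{n_0}+\frac2{n_2}
\]
are positive. Hence $q_0$ and $q_1=\gamma q_0$ are negative. In this section $\lambda=\sqrt{q_0\mu}=\eps\sqrt{2/m''(s)}$, $\Omega=s/\lambda$ and $E=e^{\i\Omega X}$. For $c=c_0+\mu$ and $b=0$, the substitution $\p(x)=\eps U(X)$, $X=\lambda x$, turns \eqref{profile} into
\begin{equation}\label{eq2}
U=-\eps^{-1}\ell(D)^{-1}U^2,\qquad\text{where now}\quad\ell(K)=1+\frac{m(\lambda K)-c_0}{\eps^2}.
\end{equation}
For $|\IIm K|\le2$, Taylor's theorem gives
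\begin{equation}\label{ell2}
\ell(\pm\Omega+K)=1+K^2+\O(\eps|K|^3).
\end{equation}
Fix a sufficiently small $d\in(0,s/4)$. In the same strip, \eqref{ell2} and Lemma \ref{lem-m} yield
\begin{equation}\label{low}
\begin{aligned}
|\ell(\pm\Omega+K)|&\gtrsim\br K^2&&\text{if }|\lambda K|\le d\text{ and }|K-\i|,\,|K+\i|\ge\tfrac14,\\
|\ell(K)|&\gtrsim\eps^{-2}&&\text{if }|\lambda K-s|,\,|\lambda K+s|\ge d .
\end{aligned}
\end{equation}

\subsection{The reduced system}

To separate the frequencies near $\pm\Omega$ we use the entire function
\[
\chi(\xi)=\left(\frac{\sin(\pi\xi/s)}{\pi\xi/s}\right)^4 .
\]
It is $\O(\br\xi^{-4})$ in horizontal strips, equals $1+\O(\xi^2)$ near $0$, and has fourth-order zeros at the other multiples of $s$. Since $\chi$ and $\ell$ are even,
\begin{equation}\label{split}
\frac1{\ell(K)}=g_\eps(K-\Omega)+g_\eps(-K-\Omega)+\eps^2r(K),
\end{equation}
where
\[
g_\eps(K)=\frac{\chi(\lambda K)}{\ell(\Omega+K)},\qquad r(K)=\frac{1-\chi(\lambda K-s)-\chi(\lambda K+s)}{\eps^2\ell(K)} .
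\]
By \eqref{low}, both symbols are analytic on $\Sigma$.

\begin{lem}\label{lem-split}
The following estimates hold on $\Sigma$:
\begin{enumerate}[(i)]
\item $\br K^2|g_\eps(K)|+|r(K)|\lesssim1$;
\item $|g_\eps(K)-g(K)|\lesssim\eps$;
\item $\br K^2|g_\eps(K)|\lesssim\eps^2\br{K-j\Omega}^2$ for integers $0<|j|\le4$;
\item $|r(K)-1/n_j|\lesssim\eps\br{K-j\Omega}$ for $j=0,\pm2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_j=\{K\in\Sigma:|\lambda K-js|\le d\}$. On $\Sigma_0$, \eqref{ell2} and \eqref{low} give $|g_\eps|\lesssim\br K^{-2}$ and
\[
|g_\eps-g|\lesssim\eps^2|K|^2\br K^{-2}+\eps|K|^3\br K^{-4}\lesssim\eps .
\]
On $\Sigma_j$ with $0<|j|\le4$, put $K'=K-j\Omega$. There $\br K\lesssim\eps^{-1}$, $|\chi(\lambda K)|\lesssim\eps^4|K'|^4$ and $|\ell(\Omega+K)|\gtrsim\br{K'}^2$, so $\br K^2|g_\eps|\lesssim\eps^2|K'|^2\lesssim1$. Outside $\Sigma_0\cup\Sigma_{-2}$ we have $|g_\eps|\lesssim\eps^2\br{\lambda K}^{-4}\lesssim\br K^{-2}$. The numerator of $r$ is bounded, and is $\O(\eps^2|K\mp\Omega|^2)$ on $\Sigma_{\pm1}$, so $r$ is bounded by \eqref{low}. This proves (i), and also (ii) on $\Sigma_0$ and (iii) on $\Sigma_j$.

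On $\Sigma_j$ with $j=0,\pm2$ we have $|r'|\lesssim\eps$ and $r(j\Omega)=1/(n_j+\eps^2)$, which gives (iv) there. Outside the relevant $\Sigma_j$ we have $\eps\br{K-j\Omega}\gtrsim1$, and (ii)--(iv) follow from (i).
\end{proof}

Our unknowns are an envelope $A\in W^2$ with $A(-X)=\overline{A(X)}$ and a remainder $y\in W^0_\ev$. Put
\[
U=v+\eps(w+y),\qquad v=AE+\bar A\bar E,\qquad w=-\frac{2|A|^2}{n_0}-\frac{A^2E^2+\bar A^2\bar E^2}{n_2}.
\]
Then $U$ is real and even. By \eqref{split}, it solves \eqref{eq2} provided that
\begin{equation}\label{sys}
A=-g_\eps(D)\big(\eps^{-1}\bar EU^2\big),\qquad w+y=-r(D)U^2 .
\end{equation}
The coefficient of $E$ in $2vw$ is $-\gamma|A|^2A$, and $v^2$ has no such term. Therefore
\begin{equation}\label{expand}
\eps^{-1}\bar EU^2=-\gamma|A|^2A+\eps^{-1}\sum_{0<|j|\le4}f_jE^j+2\bar Evy+\eps\bar E(w+y)^2,
\end{equation}
where each $f_j$ is a combination of quadratic and cubic monomials in $A,\bar A$ with bounded coefficients. Substituting the second equation of \eqref{sys} into the term $2\bar Evy$ of the first, we obtain the equivalent system
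\begin{equation}\label{red2}
A-\gamma G(|A|^2A)=H_1(A,y),\qquad y=H_2(A,y),
\end{equation}
where
\begin{align*}
H_2&=-\big(r(D)v^2+w\big)-\eps\,r(D)\big(2v(w+y)+\eps(w+y)^2\big),\\
H_1&=\gamma\big(g_\eps(D)-G\big)(|A|^2A)-\eps^{-1}\sum_{0<|j|\le4}g_\eps(D)(f_jE^j)-g_\eps(D)\big(2\bar EvH_2+\eps\bar E(w+y)^2\big).
\end{align*}

\subsection{Modulated solitary waves}

\begin{proof}[Proof of Theorem \ref{thm-msw}]
We combine Lemmas \ref{lem-W} and \ref{lem-split}. By parts (iv) and (i) of the latter, $H_2\colon W^2\times W^0\to W^0$ is a polynomial map whose real-multilinear coefficients have norm $\O(\eps)$. By parts (ii), (iii) and (i), applied to its three terms in turn, the same is true of $H_1\colon W^2\times W^0\to W^2$. On bounded sets, both maps and their Lipschitz constants are thus $\O(\eps)$. They respect the imposed symmetries, because all the symbols are real on $\R$ and $r$ is even.

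The left-hand side of the first equation in \eqref{red2} vanishes at
\[
A_0=\pm(2/\gamma)^{1/2}\sech X .
\]
Its derivative there acts as $f\mapsto f-G(6f\sech^2X)$ on the real part, which is even, and as $f\mapsto f-G(2f\sech^2X)$ on the imaginary part, which is odd. It is invertible by Lemma \ref{lem-nondeg}. Move the terms of higher order in $A-A_0$ to the right, and apply Lemma \ref{lem-fix} to $(A-A_0,y)$ with $R=\eps^{1/2}$. For each sign we obtain a solution with $\|A-A_0\|_2+\|y\|_0\lesssim\eps$. Hence
\[
U=2A_0\cos\Omega X+\O(\eps e^{-\eta|X|}).
\]
This is \eqref{msw}, since $8\eps^2/\gamma=-8q_0\mu/q_1$. The two solutions have opposite signs at $0$.

It remains to prove \eqref{tail}. By \eqref{ell2}, \eqref{low} and Rouch\'e's theorem, $\ell$ has exactly two zeros with $0\le\IIm K\le5/4$. They are $K_*=\Omega+\i+\O(\eps)$ and $-\overline{K_*}$, and $\ell'(K_*)=2\i+\O(\eps)$. Because $e^{\pm3X/2}U^2\in\F^{-1}L^1$, we may move the contour in the inversion formula for \eqref{eq2} to $\IIm K=5/4$. As $X\to+\infty$, this gives
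\[
U(X)=\RRe\big(C_*e^{\i K_*X}\big)+o(e^{-5X/4}),\qquad
C_*=-\frac{2\i}{\ell'(K_*)}\int_\R\eps^{-1}\bar EU^2\,e^{-\i(K_*-\Omega)X}\dif X .
\]
Insert \eqref{expand}. Its last two terms are $\O(\eps e^{-3|X|/2})$. The functions $f_j,f_j',f_j''$ are $\O(e^{-3|X|/2})$, so two integrations by parts show that the sum contributes $\O(\eps^{-1}\Omega^{-2})=\O(\eps)$. Thus
\[
C_*=\gamma\int_\R A_0^3e^X\dif X+\O(\eps)=\pm4(2/\gamma)^{1/2}+\O(\eps).
\]
Since $U$ is even, \eqref{tail} follows with $s'+\i\lambda'=\lambda K_*$, $C=\eps|C_*|$ and $\vartheta=\arg(\pm C_*)$.
\end{proof}

\appendix

\section{Optimality of the error terms}\label{app}

Here we justify items (i) and (ii) of Remark \ref{rem-compare}. In both cases the obstruction comes from the harmonics generated by $\p^2$. The existence proofs do not use this appendix.

\subsection{For generalized solitary waves}

Let $k\to\infty$ and $\eps\to0$, as for the choice $k=k'|\mu|^{-1-2\kappa}$ made in \cite{JTW}. Then $\mu=o(\eps^2)$ and $\alpha^2:=k/\rho\to1/24$. Suppose that a solution $\p$ had the printed form. With $\lambda=\eps\sqrt{2\sigma}$, the function $u=\eps^{-2}\big(\p-\frac12(\mu-\eps^2)\big)$ would satisfy
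\[
u=S(\lambda x)+\alpha\cos(k_0x+\Theta_*)+o(\eps^2)\br x,\qquad (m(D)-1)u=\eps^2(u-u^2)+\text{const}.
\]
Note that $S(\lambda x)$ is a quadratic polynomial up to $\O(\eps^4x^4)$. Integrate the equation against a fixed Schwartz function $\psi$, with $\hat\psi$ supported near $2k_0$ and $\hat\psi(2k_0)=1$. The left-hand side gives $o(\eps^2)$. The right-hand side gives a number of modulus $\eps^2\alpha^2/4+o(\eps^2)$, a contradiction. The same argument shows that the remainder in \eqref{gsw} is not $o(\eps^4)$ when $k$ is bounded away from zero.

\subsection{For modulated solitary waves}

Use the notation of Section \ref{sec-msw}, and suppose that
\[
\p=a\eps\sech(\lambda x)\cos(sx+\O(\eps))+o(\eps^2)
\]
solves \eqref{profile} with $b=0$. Here $a\ne0$ is fixed and the errors are uniform in $x$. The function
\[
p(\xi)=\frac{\cos^2(\pi\xi/(2s))}{m(\xi)-c_0}
\]
is smooth, and for large $|\xi|$ it is a trigonometric polynomial times a symbol of order $-1/2$. Hence $p(D)$ has an integrable kernel. Applying it to \eqref{profile} and evaluating at $x=0$ gives
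\[
\tfrac14\big(\p(-\pi/s)+2\p(0)+\p(\pi/s)\big)=p(D)(\mu\p-\p^2)(0).
\]
The left-hand side is $o(\eps^2)$. By dominated convergence, the right-hand side equals $-\frac12a^2\eps^2(n_0^{-1}+n_2^{-1})+o(\eps^2)$. This is impossible, since $n_0,n_2>0$.

\end{document}
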